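# A short proof of the Collins–Hasebe–Sakuma theorem on random matrices with discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Hasebe and Sakuma proved that matrices with a trace class limit and Haar-rotated matrices are almost surely asymptotically cyclically monotone, and deduced that the eigenvalues of polynomials in them converge. We give a short, self-contained proof under the original hypotheses. It rests on one lemma: the moments of a unitarily invariant random multilinear form are controlled by its moments on matrix units. Applied twice, the lemma gives a non-asymptotic inequality with the optimal rate. No Weingarten functions, concentration of measure or asymptotic freeness are needed.

## 1. Introduction

### The theorem

Let $A=(A_1,\dots,A_r)$ and $B=(B_1,\dots,B_s)$ be tuples of deterministic $n\times n$ complex matrices, depending on $n$. Let $U=U(n)$ be a Haar unitary and put $X_j=UB_jU^*$. We write $\operatorname{Tr}$ for the trace, $\operatorname{tr}=\frac1n\operatorname{Tr}$, and $\|\cdot\|$ for the operator norm.

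Let $\mathcal I$ be the algebra of noncommutative $*$-polynomials $P(x,y)$ in $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_s)$ with $P(0,y)=0$. Consider the following hypotheses.

**(B)** The limit $\tau(v)=\lim_n\operatorname{tr}v(B)$ exists for every $*$-polynomial $v$ in $y$.

**(T)** There are trace class operators $a=(a_1,\dots,a_r)$ on a separable Hilbert space $H$ such that $\operatorname{Tr}u(A)\to\operatorname{Tr}u(a)$ for every nonempty word $u$ in $x,x^*$.

**(C)** The $A_i$ are Hermitian, $\sup_n\|B_j\|<\infty$, and there are selfadjoint compact operators $a_1,\dots,a_r$ on $H$ with the following property. Whenever $f_1,\dots,f_r$ are bounded continuous real functions vanishing near $0$, the tuple $(f_i(A_i))_i$ satisfies (T) with limit $(f_i(a_i))_i$.

For a selfadjoint compact operator $M$, let $\lambda_i^+(M)$ be its $i$-th largest positive eigenvalue, counted with multiplicity, or $0$ if there are fewer than $i$. Put $\lambda_i^-(M)=-\lambda_i^+(-M)$. We say that $M_n\to M$ *in eigenvalues* if $\lambda_i^\pm(M_n)\to\lambda_i^\pm(M)$ for every $i$.

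**Theorem 1** ([CHS, Theorem 4.3, Corollary 4.4, Theorem 4.7]). *Assume (B).*

**(a)** *Under (T), the pair $(A,X)$ is almost surely asymptotically cyclically monotone. That is, almost surely, for all $k\ge1$, all nonempty words $u_1,\dots,u_k$ in $x,x^*$ and all possibly empty words $v_0,\dots,v_k$ in $y,y^*$,*
$$
\operatorname{Tr}\big[(v_0u_1v_1\cdots u_kv_k)(A,X)\big]\longrightarrow
\operatorname{Tr}\big[(u_1\cdots u_k)(a)\big]\,\tau(v_1)\cdots\tau(v_{k-1})\,\tau(v_kv_0). \tag{1}
$$

**(b)** *Under (T), for every selfadjoint $P\in\mathcal I$, the matrix $P(A,X)$ converges almost surely in eigenvalues to a deterministic selfadjoint trace class operator.*

**(c)** *Under (C), the same holds with a compact limit.*

In (b) and (c) the limit is the operator $\pi_a(P)$ defined in (7) below. In [CHS] the limit in (b) is only asserted to be Hilbert–Schmidt. Note that (a) and (b) assume no bound on the operator norms of the $B_j$ or on the trace norms of the $A_i$.

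### Previous proofs

Shlyakhtenko [S, Lemma 3.1] found formula (1) in expectation, when the $A_i$ are fixed matrix units and the $B_j$ are bounded in norm. He used Voiculescu's asymptotic freeness theorem and concentration of measure.

The proof of (a) in [CHS] uses the Weingarten formula and the expansion of the Weingarten function with relative error $O(n^{-2})$. It first computes the mean. It then expands the fourth central moment into sixteen terms and analyses five cases, three of which need cancellations between Möbius functions.

Cébron, Dahlqvist and Gabriel [CDG] gave a second proof of (a), as part of a more general theory. They prove freeness in expectation up to $O(n^{-2})$, using either the second-order expansion of the Weingarten function or an expansion of matricial cumulants. Concentration estimates then give almost sure freeness of type B, which implies cyclic monotone independence. These are the two proofs of (a) known to us.

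The limiting eigenvalues are well understood. Arizmendi and Celestino [AC] computed them by matrix methods. Collins, Leid and Sakuma [CLS] and Arizmendi, Hasebe and Lehner [AHL] gave tensor product models of cyclic monotone independence.

### What is new

Our contribution is a direct proof of the following inequality, from which (a) is immediate. Write
$$
\|A\|_2=(\operatorname{Tr}A^*A)^{1/2},\qquad N(A)=\max\{|\operatorname{Tr}A|,\ \|A\|_2\},
$$
and $\|Z\|_{L^p}=(\mathbb E|Z|^p)^{1/p}$ for a random variable $Z$.

**Theorem 2.** *Let $k\ge1$, let $p\ge2$ be even, and let $n\ge kp$. For arbitrary $A_1,\dots,A_k,B_1,\dots,B_k\in M_n(\mathbb C)$ put $X_j=UB_jU^*$ and*
$$
\Delta=\operatorname{Tr}(A_1X_1\cdots A_kX_k)-\operatorname{Tr}(A_1\cdots A_k)\prod_{j=1}^k\operatorname{tr}B_j .
$$
*Then*
$$
\|\Delta\|_{L^p}\le\frac{(2k^3p^3)^k}{\sqrt n}\ \prod_{j=1}^kN(A_j)\,(\operatorname{tr}B_j^*B_j)^{1/2}.
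$$

To our knowledge this inequality is new. It treats the mean and the fluctuations together, and it involves only the second moments of the $B_j$.

The idea is that the general case reduces to the matrix unit case considered by Shlyakhtenko. The same reduction, applied to $B_j$, then reduces that case to the size of one entry of $U$. We subtract the main term before expanding over permutations. As a result every coefficient in the expansion is small on its own, and no cancellation has to be found.

Sections 2 and 3 prove Theorem 2 and part (a). Section 4 deduces (b) and (c). There we follow the moments-and-truncation strategy of [CHS], shortened by using the tensor model of [CLS, AHL] as an explicit limit. No result of the cited papers is used in these proofs.

## 2. Reduction to matrix units

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and let $E_{ij}=e_ie_j^*$ be the matrix units. A random $k$-linear form $\Phi$ on $M_n(\mathbb C)$ is *invariant* if, for every unitary $V$, the form $\Phi(V\cdot V^*,\dots,V\cdot V^*)$ has the same law as $\Phi$.

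**Lemma 3.** *Let $\Phi$ be an invariant random $k$-linear form, let $p\ge2$ be even, and let $n\ge kp$. Suppose that the value of $\Phi$ on every $k$-tuple of matrix units has $L^p$ norm at most $\varepsilon$. Then for all $A_1,\dots,A_k$,*
$$
\|\Phi(A_1,\dots,A_k)\|_{L^p}\le(kp)^k\,\varepsilon\,N(A_1)\cdots N(A_k).
$$

*Proof.* Put $m=kp$ and $\Phi^*(A_1,\dots,A_k)=\overline{\Phi(A_1^*,\dots,A_k^*)}$, which is again $k$-linear. Split $m$ matrix variables $M_1,\dots,M_m$ into $p$ blocks $\mathbf M_1,\dots,\mathbf M_p$ of length $k$, and define
$$
F(M_1,\dots,M_m)=\mathbb E\big[\Phi(\mathbf M_1)\,\Phi^*(\mathbf M_2)\cdots\Phi(\mathbf M_{p-1})\,\Phi^*(\mathbf M_p)\big].
$$
This is a deterministic $m$-linear form, invariant under simultaneous unitary conjugation. We claim that
$$
F(M_1,\dots,M_m)=\sum_{\sigma\in S_m}F(E_{1\sigma(1)},\dots,E_{m\sigma(m)})\prod_{\substack{\text{cycles }(i_1\dots i_l)\\ \text{of }\sigma}}\operatorname{Tr}(M_{i_1}\cdots M_{i_l}). \tag{2}
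$$

The claim implies the lemma. By Hölder's inequality, each coefficient in (2) has modulus at most $\varepsilon^p$. Each product of traces has modulus at most $\prod_iN(M_i)$, because $|\operatorname{Tr}(M_{i_1}\cdots M_{i_l})|\le\|M_{i_1}\|_2\cdots\|M_{i_l}\|_2$ for $l\ge2$. Taking the blocks alternately equal to $(A_1,\dots,A_k)$ and $(A_1^*,\dots,A_k^*)$ gives
$$
\mathbb E|\Phi(A_1,\dots,A_k)|^p\le m!\,\varepsilon^p\prod_jN(A_j)^p ,
$$
and $(m!)^{1/p}\le m^k$.

Identity (2) is the easy case $n\ge m$ of the classical first fundamental theorem of matrix invariants (see [P]). Here is a proof. Invariance says that
$$
F(VM_1,\dots,VM_m)=F(M_1V,\dots,M_mV) \tag{3}
$$
for unitary $V$. It then holds for every matrix $V$. Indeed, take $V=We^{zS}$ with $W$ unitary and $S$ Hermitian. Both sides are entire in $z$ and agree for imaginary $z$, so they agree at $z=1$. This covers all invertible $V$, and these are dense.

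By multilinearity it suffices to check (2) for rank-one matrices $M_i=\xi_i\eta_i^*$. Apply (3) to the matrices $e_i\eta_i^*$ with $V=\sum_{j\le m}\xi_je_j^*$. Since $Ve_i\eta_i^*=M_i$ and $e_i\eta_i^*V=\sum_{j\le m}(\eta_i^*\xi_j)E_{ij}$, we get
$$
F(M_1,\dots,M_m)=\sum_{\sigma}F(E_{1\sigma(1)},\dots,E_{m\sigma(m)})\prod_{i=1}^m\eta_i^*\xi_{\sigma(i)},
$$
where $\sigma$ runs over all maps from $\{1,\dots,m\}$ to itself. If $\sigma$ omits a value $j$, its coefficient vanishes, by (3) with $V=I-E_{jj}$. If $\sigma$ is a permutation, the last product equals the product of traces in (2). ∎

## 3. Cyclic monotone independence

### Proof of Theorem 2

Put $q=kp$ and $t_j=\operatorname{tr}B_j$. By homogeneity we may assume $\operatorname{tr}B_j^*B_j=1$. Then $|t_j|\le1$ and
$$
N(B_j-t_jI)=\|B_j-t_jI\|_2\le\sqrt n .
$$

**Step 1: one entry of $U$.** A standard complex Gaussian vector $g\in\mathbb C^n$ is the product of its length $|g|$ and an independent uniform unit vector. That unit vector has the law of a column of $U$. By Jensen's inequality,
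$$
q!=\mathbb E|g_1|^{2q}=\mathbb E|g|^{2q}\;\mathbb E|U_{11}|^{2q}\ge n^q\,\mathbb E|U_{11}|^{2q}.
$$
All entries of $U$ have the same law, so the Cauchy–Schwarz inequality gives, for all indices,
$$
\|U_{\alpha\gamma}\overline{U_{\beta\gamma'}}\|_{L^q}\le q/n. \tag{4}
$$

**Step 2: one entry of $X_j$.** Fix $\alpha,\beta$. The random linear form $M\mapsto(UMU^*)_{\alpha\beta}$ is invariant, because $UV$ has the law of $U$. Its values on matrix units are the variables in (4). Apply Lemma 3, with $(1,q)$ in place of $(k,p)$, at $M=B_j-t_jI$. This gives
$$
\|(X_j)_{\alpha\beta}-t_j\delta_{\alpha\beta}\|_{L^q}\le q\cdot\frac qn\cdot\sqrt n=\frac{q^2}{\sqrt n}. \tag{5}
$$

**Step 3: the trace.** Regard $\Delta$ as a random $k$-linear form in $A_1,\dots,A_k$. It is invariant, because conjugating every $A_j$ by $V$ amounts to replacing $U$ by $V^*U$. On matrix units, with $\alpha_{k+1}=\alpha_1$,
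$$
\Delta(E_{\alpha_1\beta_1},\dots,E_{\alpha_k\beta_k})=\prod_{j=1}^k(X_j)_{\beta_j\alpha_{j+1}}-\prod_{j=1}^kt_j\delta_{\beta_j\alpha_{j+1}}. \tag{6}
$$
By (5), this has the form $\prod_j(c_j+z_j)-\prod_jc_j$ with $|c_j|\le1$ and $\|z_j\|_{L^{kp}}\le q^2/\sqrt n$. Expanding gives fewer than $2^k$ products, each containing some $z_j$. By Hölder's inequality, (6) therefore has $L^p$ norm at most $\varepsilon=2^kq^{2k}/\sqrt n$. Lemma 3 now gives
$$
\|\Delta\|_{L^p}\le(2q^3)^k\,n^{-1/2}\prod_jN(A_j).\qquad∎
$$

### Proof of Theorem 1(a)

Move $v_0$ to the end of the word by cyclicity of the trace, and note that $v(X)=Uv(B)U^*$. Apply Theorem 2 with $p=4$ to the matrices
$$
u_1(A),\dots,u_k(A)\qquad\text{and}\qquad v_1(B),\dots,v_{k-1}(B),\ (v_kv_0)(B).
$$
By (T) and (B), the product on the right side of the inequality is bounded in $n$. Hence $\mathbb E|\Delta_n|^4=O(n^{-2})$. So $\sum_n|\Delta_n|^4$ has finite expectation, and $\Delta_n\to0$ almost surely.

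The term subtracted in $\Delta_n$ converges to the right side of (1). There are only countably many words, so almost surely (1) holds for all of them. ∎

## 4. Eigenvalues

### The limit operator

Let $K$ be the Hilbert space obtained from the $*$-polynomials in $y$, with the positive semidefinite form $\langle v,v'\rangle=\tau(v^*v')$, by dividing out null vectors and completing. Write $|v\rangle\langle v'|$ for the operator $\zeta\mapsto\langle v',\zeta\rangle v$ on $K$.

Every monomial of $\mathcal I$ can be written uniquely as $w=v_0u_1v_1\cdots u_kv_k$. Here $k\ge1$, each $u_j$ is a single letter $x_i$ or $x_i^*$, and the $v_j$ are possibly empty words in $y,y^*$. For a tuple $a$ of compact operators on $H$, define a linear map from $\mathcal I$ to the operators on $H\otimes K$ by
$$
\pi_a(w)=\tau(v_1)\cdots\tau(v_{k-1})\ (u_1\cdots u_k)(a)\otimes|v_0\rangle\langle v_k^*| . \tag{7}
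$$

This map is a $*$-homomorphism, since $\tau(v^*)=\overline{\tau(v)}$ and
$$
|v_0\rangle\langle v_k^*|\cdot|v\rangle\langle v'|=\tau(v_kv)\,|v_0\rangle\langle v'| .
$$
Its values are compact, and they are trace class if the $a_i$ are. In that case $\operatorname{Tr}\pi_a(w)$ is the right side of (1), because $\operatorname{Tr}|v_0\rangle\langle v_k^*|=\tau(v_kv_0)$. Thus (a) says that, almost surely,
$$
\operatorname{Tr}Q(A,X)\to\operatorname{Tr}\pi_a(Q)\qquad\text{for all }Q\in\mathcal I. \tag{8}
$$

In particular, the limit functional $\operatorname{Tr}\circ\,\pi_a$ is positive and tracial on $\mathcal I$. Together with the state $Q\mapsto\tau(Q(0,y))$ on all $*$-polynomials, it provides the limit space required by the definition of asymptotic cyclic monotonicity in [CHS].

### Proof of Theorem 1(b)

Fix an outcome for which (8) holds, and put $M_n=P(A,X)$ and $M=\pi_a(P)$. Consider the finite positive measures
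$$
\mu_n=\sum_{\lambda}\lambda^2\delta_\lambda ,
$$
where $\lambda$ runs over the eigenvalues of $M_n$ with multiplicity. Define $\mu$ from $M$ in the same way.

For $j\ge0$, the $j$-th moment of $\mu_n$ is $\operatorname{Tr}M_n^{j+2}$. By (8) with $Q=P^{j+2}$, it converges to the $j$-th moment of $\mu$. Since $\|M_n\|^2\le\operatorname{Tr}M_n^2$ is bounded, all these measures are supported in one compact interval. By the Weierstrass theorem, $\mu_n\to\mu$ weakly.

Let $t>0$ not be an eigenvalue of $M$. The number of eigenvalues of $M_n$ above $t$ is $\int_{(t,\infty)}\lambda^{-2}\,d\mu_n$, so it converges to the corresponding number for $M$. Hence, for large $n$,
$$
\lambda_i^+(M_n)>t\iff\lambda_i^+(M)>t .
$$
Such $t$ are dense in $(0,\infty)$, so $\lambda_i^+(M_n)\to\lambda_i^+(M)$. For $\lambda_i^-$, replace $P$ by $-P$. ∎

### Proof of Theorem 1(c)

In [CHS], $P$ need only be selfadjoint modulo the relations $x_i=x_i^*$. In that case we replace it by $(P+P^*)/2$, which changes neither $P(A,X)$ nor $\pi_a(P)$.

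Fix $R>\max_i\|a_i\|$. Choose a continuous $h:\mathbb R\to[0,1]$ that vanishes near $0$ and on the spectra of the $a_i$, and equals $1$ outside $(-R,R)$. By (C), $\operatorname{Tr}h(A_i)\to0$. So $\|A_i\|<R$ for large $n$.

For $\varepsilon>0$ let $f(t)=\operatorname{sgn}(t)\min\{(|t|-\varepsilon)_+,R\}$. Then $|f|\le R$, and $|f(t)-t|\le\varepsilon$ on $[-R,R]$. Write $f(A)=(f(A_i))_i$ and $f(a)=(f(a_i))_i$. Replacing one factor at a time in each monomial gives, for large $n$,
$$
\|P(A,X)-P(f(A),X)\|\le C\varepsilon,\qquad\|\pi_a(P)-\pi_{f(a)}(P)\|\le C\varepsilon,
$$
where $C$ depends only on $P$, $R$ and $\sup_{n,j}\|B_j\|$.

The tuple $f(A)$ satisfies (T) with limit $f(a)$. By (b), $P(f(A),X)\to\pi_{f(a)}(P)$ in eigenvalues almost surely. The min–max principle gives Weyl's inequality $|\lambda_i^\pm(M)-\lambda_i^\pm(M')|\le\|M-M'\|$. Therefore, almost surely, for all $i$,
$$
\limsup_n\big|\lambda_i^\pm(P(A,X))-\lambda_i^\pm(\pi_a(P))\big|\le2C\varepsilon .
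$$
Let $\varepsilon\to0$ along a sequence. ∎

## 5. Remarks

**Sharpness.** Let $n$ be even and $D=\operatorname{diag}(1,-1,1,-1,\dots)$.

- For $k=1$, $A_1=E_{11}$ and $B_1=D$, one has $\mathbb E|\Delta|^2=1/(n+1)$. So the rate $n^{-1/2}$ in Theorem 2 is optimal.
- For $k=2$, $A_1=A_2=n^{-1/2}I$ and $B_1=B_2=D$, one has $\Delta=1$. So $N$ cannot be replaced by $\|\cdot\|_2$.

**Why $N$ rather than the trace norm.** Expanding each $A_j$ in rank-one matrices and using the triangle inequality would bring in the trace norm, which (T) does not bound. For example, $A_1=\varepsilon_nn^{-1/2}D$ satisfies (T) with limit $0$ whenever $\varepsilon_n\downarrow0$, but its trace norm is $\varepsilon_n\sqrt n$. The norm $N$ in Lemma 3 is what allows the theorem to be proved under its original hypotheses.

**Explicit spectra.** The limiting eigenvalues can be read off from (7), as in [AC, CLS]. For example, let $r=s=1$ with $A$ and $B$ Hermitian. Put $\beta=\tau(y)$ and $\rho=(\tau(y^2)-\beta^2)^{1/2}$. Up to zero summands,
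$$
\pi_a(xy+yx)=a\otimes\begin{pmatrix}2\beta&\rho\\ \rho&0\end{pmatrix},\qquad
\pi_a\big(\mathrm i(xy-yx)\big)=a\otimes\begin{pmatrix}0&\mathrm i\rho\\ -\mathrm i\rho&0\end{pmatrix}.
$$
So the eigenvalues of $a$ are multiplied by $\beta\pm\sqrt{\tau(y^2)}$ in the first case and by $\pm\rho$ in the second. This recovers [CHS, Theorem 5.1(iii), (iv)].
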